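# Deformed Laguerre polynomials and Painlevé V: a proof by one integration by parts and a 2×2 determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrester and Ormerod showed that the recurrence coefficients of a Laguerre weight with a root and a jump at $x=t$ solve Okamoto's Hamiltonian system for Painlevé V. We derive the Hamilton equations in about a page, at fixed degree, without ladder operators, Lax pairs or Bäcklund transformations. We also correct their small-$t$ expansions and prove their assertion that these determine the solution.

## 1. Results

### 1.1 The theorem

Fix $\alpha,\mu>-1$, $\omega\in\mathbb C$ and an integer $n\ge0$. Put $s=\alpha+\mu$ and $\lambda=1+s$. For $t>0$ let

$$\langle f\rangle=\int_0^\infty fw\,dx=\Big(\omega\int_0^t+\int_t^\infty\Big)f(x)\,|x-t|^\alpha x^\mu e^{-x}\,dx .$$

The weight $(1-\zeta\mathbf 1_{x>t})(x-t)^\alpha x^\mu e^{-x}$ of [3] is a constant multiple of $w$, with $\omega=(-1)^\alpha/(1-\zeta)$. If $(x-t)^\alpha$ is read as $|x-t|^\alpha$, take $\omega=1/(1-\zeta)$.

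Let $P_k$ be the monic orthogonal polynomials, with

$$h_k=\langle P_k^2\rangle,\qquad xP_k=P_{k+1}+b_kP_k+a_k^2P_{k-1},\qquad a_k^2=h_k/h_{k-1},\quad a_0=0 .$$

They exist for all $t$ if $\omega\ge0$. For other $\omega$ we work where $P_0,\dots,P_n$ exist with $h_0,\dots,h_n\neq0$. Define

$$\theta_n=b_n-2n-1-s-t,\qquad \kappa_n=\Big(n+\frac\mu2\Big)t+a_n^2-\sum_{i<n}b_i .$$

Okamoto's Hamiltonian [12] is

$$tH=q(q-1)^2p^2-\big[(v_2-v_1)(q-1)^2-2(v_1+v_2)q(q-1)+tq\big]p+(v_3-v_1)(v_4-v_1)(q-1),$$

where $\sum v_i=0$. Take $v_2-v_1=\alpha$, $v_3-v_2=n$ and $v_4-v_3=\mu$. Then $2(v_1+v_2)=-(2n+s)$, so

$$tH=q(q-1)^2p^2-\big[\alpha(q-1)^2+(2n+s)q(q-1)+tq\big]p+(n+\alpha)(n+s)(q-1).\tag{1}$$

Throughout, a prime denotes $\partial/\partial t$ and $f_x$ denotes $\partial f/\partial x$.

**Theorem 1.** *Wherever $\theta_n(\theta_n+t)\ne0$, the functions*

$$q=\frac{\theta_n+t}{\theta_n},\qquad p=\frac{\theta_n\big((n+\alpha+\mu/2)t-\kappa_n\big)}{t(\theta_n+t)}\tag{2}$$

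*satisfy $q'=\partial H/\partial p$ and $p'=-\partial H/\partial q$. The inverse formulas are $\theta_n=t/(q-1)$ and $\kappa_n=t(n+\alpha+\mu/2-pq)$.*

For any $v_i$, eliminating $p$ from Hamilton's equations gives Painlevé V with parameters $\frac12(v_3-v_4)^2$, $-\frac12(v_2-v_1)^2$, $2v_1+2v_2-1$, $-\frac12$ [12]. Here these are $\mu^2/2$, $-\alpha^2/2$, $-(2n+s+1)$, $-1/2$.

Call the cases $(\alpha,\omega)=(0,1)$ and $(\mu,\omega)=(0,0)$ *classical*. There $w$ is a Laguerre weight or its translate, $\theta_n\equiv-t$ or $\theta_n\equiv0$, and (2) is undefined. In all other cases the points excluded in Theorem 1 are isolated (§3.1).

For the boundary condition assume $s>-1$. This makes the weight at $t=0$ integrable, which the expansions in [3] also require.

A *solution* is a pair $(\theta,\kappa)$, analytic on some interval $(0,t_0)$ with $\theta(\theta+t)\not\equiv0$, that satisfies Hamilton's equations through (2). It is *admissible* if, as $t\to0$,

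$$\theta=O(t^\varepsilon)\ \text{ for some }\varepsilon>0,\qquad \kappa=\frac{\mu t}2-n\theta+O\big(|\theta(\theta+t)|\big).$$

**Theorem 2.** *Let $s>-1$ and exclude the classical cases.*

*(a) The pair $(\theta_n,\kappa_n)$ is admissible. It is the only admissible solution with $\theta=\theta_n+o(t^{\lambda})$.*

*(b) If $s\notin\mathbb Z$ and $\delta=\min(1,\lambda)$, then*

$$\begin{aligned}
\theta_n&=-\frac\mu s\,t+\alpha\mu\Big(\frac{2n+s+1}{s^2(s^2-1)}\,t^2+\cdots\Big)+C_nt^{\lambda}\big(1+O(t^\delta)\big),\\
\kappa_n&=\frac{\mu(2n+s)}{2s}\,t-\alpha\mu\Big(\frac{2n(n+s)}{s^2(s^2-1)}\,t^2+\cdots\Big)-C_nt^{\lambda}\big(n+O(t^\delta)\big),
\end{aligned}\tag{3}$$

*where the dots are convergent power series starting at $t^3$, and*

$$C_n=\frac{\Gamma(\alpha+1)\Gamma(\mu+1)\Gamma(n+s+1)}{n!\,\Gamma(s+1)^3}\Big(\frac{\sin\pi\mu}{\sin\pi s}-\omega\Big).$$

*No other solution has expansions of the form (3), whatever power series replace the dots.*

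Together these theorems give Proposition 1.1 of [3], with two corrections to the arXiv text.

- The formula for $p$ is misprinted there. Formula (2) is the one equivalent to the inverse formulas printed just below it.
- The expansions (3.19) of [3] must be replaced by (3). As printed they do not depend on $\zeta$, so they cannot distinguish the solutions for different $\zeta$.

For integer $s$ logarithms can occur, and part (a) is the uniqueness statement.

### 1.2 Earlier proofs

**Isomonodromy.** Following Magnus [8], one constructs linear systems in $x$ and $t$ for the polynomials and imposes their compatibility. Forrester and Witte [6] did this for a special case. It is the first proof in [3].

**Ladder operators.** Basor and Chen [1] treated $\alpha=0$, and the second proof in [3] extends their method. See also Chen and McKay [2] and Min and Chen [9]. Min and Fang [10] and Lyu and Lyu [7] extended the ladder operators to all exponents greater than $-1$ at the origin.

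**Bäcklund transformations.** Forrester and Witte [4] identified the related Laguerre ensemble averages as $\tau$-functions through Okamoto's theory. In [5] they obtained small-$t$ expansions from the moments.

The ladder operator proof is the shortest I know. It derives a differential relation in $x$ from the Christoffel–Darboux formula and proves two compatibility conditions. It then combines them, sums over the degree, and compares poles. This yields two quadratic identities, (9) below, which close the differential system.

### 1.3 What is new

We remove that whole construction. Each quadratic identity says that two linear equations in two unknowns have a nonzero solution, and so takes three lines to prove. The right sides of these identities are also the main terms of $tH$, so Hamilton's equations can be read off without computing $q''$. No integral with a factor $1/x$ or $1/(x-t)$ occurs, so one argument covers all $\alpha,\mu>-1$, including a pure jump. We also prove the uniqueness assertion, which [3] states without proof.

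Several ingredients are standard. The variables $R,r$ and the differentiation of orthogonality relations in Step 3 follow [1]. The functionals in Step 1 are of Geronimus type, and division by $x-c$ is a familiar device for Cauchy transforms [7, Lemma 2.1]. Section 3 uses the usual polynomial Hamiltonian of Painlevé V, the usual estimate at a saddle point, and a moment expansion as in [3, 5].

## 2. Proof of Theorem 1

### Step 1. One integration by parts

Define two linear functionals on polynomials in $x$ by

$$tL(f)=\big\langle (x-1-s)f-xf_x\big\rangle,\qquad M(f)=\langle f-f_x\rangle-L(f).$$

Substitute $x=ty$ in $\langle f\rangle$. The singular points are then fixed at $y=0,1$, and $t$ enters only through $t^{1+s}e^{-ty}f(ty)$. Differentiating under the integral gives

$$\langle f\rangle'=\langle f'\rangle-L(f).\tag{4}$$

The function $x(x-t)fw$ tends to zero at $0$, $t$ and $\infty$, so its derivative has integral zero:

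$$0=\big\langle x(x-t)(f_x-f)+[(\mu+1)(x-t)+(\alpha+1)x]f\big\rangle=\alpha t\langle f\rangle-tL\big((x-t)f\big).$$

It follows that $L(xf)=\alpha\langle f\rangle+tL(f)=\langle xf-(xf)_x\rangle-\mu\langle f\rangle$. Hence

$$L\big((x-t)f\big)=\alpha\langle f\rangle,\qquad M(xf)=\mu\langle f\rangle.\tag{5}$$

### Step 2. A 2×2 determinant

Write $P,h,a,b$ for $P_n,h_n,a_n,b_n$. Let $Q=P_{n-1}/h_{n-1}$, with $Q=0$ if $n=0$. If $\deg g<n$, then $\langle gP\rangle=0$, and $\langle gQ\rangle$ is the coefficient of $x^{n-1}$ in $g$. Put

$$R=L(P^2)/h,\qquad r=L(PQ),\qquad S=hL(Q^2).$$

By the recurrence, $\langle xP^2\rangle=bh$, $\langle xPQ\rangle=a^2$, and $P=x^n-\sigma x^{n-1}+\cdots$ with $\sigma=\sum_{i<n}b_i$. In particular $xP_x=nP+\sigma x^{n-1}+\cdots$. The definitions of $L$ and $M$ therefore give

$$tR=b-2n-1-s=\theta_n+t,\qquad tr=a^2-\sigma=\kappa_n-(n+\mu/2)t,\tag{6}$$

$$M(P^2)/h=1-R,\qquad M(PQ)=-n-r,\qquad hM(Q^2)=a^2-S.\tag{7}$$

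**Lemma.** *If a linear functional $K$ satisfies $K((x-c)f)=\nu\langle f\rangle$ for all polynomials $f$, then*

$$K(P^2)K(Q^2)=K(PQ)\big(K(PQ)-\nu\big).$$

*Proof.* For $n=0$ both sides vanish. Otherwise choose $(u,v)\neq(0,0)$ with $uP(c)+vQ(c)=0$. Then $uP+vQ=(x-c)g$ with $g=ux^{n-1}+\cdots$. Multiply by $P$, or by $Q$, and apply $K$:

$$uK(P^2)+vK(PQ)=0,\qquad uK(PQ)+vK(Q^2)=\nu u.\tag{8}$$

This homogeneous system has a nonzero solution, so its determinant vanishes. ∎

By (5), the lemma applies to $L$ and to $M$. With (7) it gives

$$RS=A:=r(r-\alpha),\qquad (1-R)(a^2-S)=B:=(r+n)(r+n+\mu).\tag{9}$$

### Step 3. Differentiation

Apply (4) to $\langle P_k^2\rangle=h_k$. Since $\deg P_k'<k$, we get $h_k'=-L(P_k^2)$. Thus

$$h'=-hR,\qquad (a^2)'=S-a^2R.\tag{10}$$

Apply (4) to $\langle PQ\rangle=0$. This gives $\sigma'=-r$, so $P'=rx^{n-1}+\cdots$.

Apply (4) to $\langle(x-b)P^2\rangle=0$. This gives $b'h=2rh-L((x-b)P^2)$. By (5), therefore, $b'=2r-\alpha+(b-t)R$.

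Now differentiate (6). We obtain $tR'=b'-R$ and $tr'=(a^2)'=(1-R)S-R(a^2-S)$. By (6) and (9), these read

$$tR'=2r-\alpha+(2n+s)R+tR(R-1),\qquad tr'=\frac{R}{R-1}B-\frac{R-1}{R}A.\tag{11}$$

### Step 4. These are Hamilton's equations

By (6), the substitution (2) is $R=q/(q-1)$, $r=\alpha-pq$. Hence

$$A=pq(pq-\alpha),\qquad B-A=(n+\alpha)(n+s)-(2n+s)pq,$$

and (1) becomes

$$tH=\frac{(q-1)^2}{q}A+(q-1)(B-A)-tpq=\frac{B}{R-1}-\frac AR+t(r-\alpha).\tag{12}$$

The map $(q,p)\mapsto(R,r)$ does not involve $t$, and its Jacobian is $q/(q-1)^2=R(R-1)$. So Hamilton's equations are equivalent to

$$R'=R(R-1)\frac{\partial H}{\partial r},\qquad r'=-R(R-1)\frac{\partial H}{\partial R}.$$

By (12), these are exactly (11). ∎

## 3. The boundary condition

### 3.1 The limit $t\to0$ and the excluded points

Let $s>-1$ and $0<\varepsilon<\min(1,\lambda)$. The interval $(0,2t)$ contributes $O(t^\lambda)$ to each moment. On $x>2t$ we have $|x-t|^\alpha=x^\alpha(1+O((t/x)^\varepsilon))$. Therefore

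$$\langle x^k\rangle=\Gamma(k+\lambda)+O(t^\varepsilon).$$

So the polynomials exist for small $t$. Up to errors $O(t^\varepsilon)$, their data are the Laguerre values [13, §5.1]

$$b=2n+\lambda,\qquad h=n!\,\Gamma(n+\lambda),\qquad P(0)=(-1)^n\frac{\Gamma(n+\lambda)}{\Gamma(\lambda)}\ne0 .\tag{13}$$

We can now check that the points excluded in Theorem 1 are isolated, for all $\alpha,\mu>-1$. The moments are analytic in $t>0$, so $R$ is meromorphic. It suffices to rule out $R\equiv0$ and $R\equiv1$. The first equation of (11) was derived without dividing by $R$ or $R-1$. Together with (9), it forces $\alpha=0$ if $R\equiv0$, and $\mu=0$ if $R\equiv1$. In either case $s>-1$.

- If $\alpha=0$, then (5) and (4) give $hR=P(t)^2L(1)=(1-\omega)t^\mu e^{-t}P(t)^2$.
- If $\mu=0$, they give $h(1-R)=P(0)^2M(1)=\omega t^\alpha P(0)^2$.

By (13), these are nonzero for small $t$ outside the classical cases.

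### 3.2 Proof of Theorem 2(a)

**A polynomial system.** For any solution define $Z$ by

$$\kappa=\frac{\mu t}2-n\theta+Z\,\theta(\theta+t).\tag{14}$$

Admissibility means that $\theta=O(t^\varepsilon)$ and $Z$ is bounded. With $R=q/(q-1)$ and $r=\alpha-pq$ as before,

$$Y:=tZ=\frac{r+nR}{R(R-1)}=\frac{r+n}{R-1}-\frac rR .$$

The map $(q,p)\mapsto(R,Y)$ has Jacobian $1$. Substituting $r=R((R-1)Y-n)$ and $r+n=(R-1)(RY-n)$ in (12) gives

$$tH=R(R-1)Y(Y+t)+(sR-\alpha)Y-ntR-\alpha t-n(n+s).$$

In terms of $\theta=t(R-1)$ and $Z$, the equations $R'=\partial H/\partial Y$ and $Y'=-\partial H/\partial R$ are

$$t\theta'=\lambda\theta+\mu t+(2Z+1)\theta(\theta+t),\qquad tZ'=n-\lambda Z-(2\theta+t)Z(Z+1).\tag{15}$$

**Admissibility of $(\theta_n,\kappa_n)$.** By (13), $\theta_n=O(t^\varepsilon)$. Put $\rho(x)=hQ(x)/P(x)$. The first equation of (8), with $(u,v)=(Q(c),-P(c))$, gives $r=R\rho(t)$ and $r+n=(R-1)\rho(0)$. Both are trivial for $n=0$. Hence

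$$Z_n=\frac{\rho(0)-\rho(t)}{t}.\tag{16}$$

This is bounded, because the coefficients of $hQ$ and $P$ converge and $P(0)$ has a nonzero limit.

**Claim.** *For any two admissible solutions, $\ell=\lim_{t\to0}t^{-\lambda}(\tilde\theta-\theta)$ exists and is finite. If $\ell=0$, the solutions coincide.*

Put $\xi=\tilde\theta-\theta$ and $\eta=\tilde Z-Z$. Choose a common exponent $\varepsilon\le1$ with $\lambda/\varepsilon\notin\mathbb Z$. Subtracting the two copies of (15) gives

$$t\xi'=\lambda\xi+O\big(t^\varepsilon(|\xi|+|\eta|)\big),\qquad t\eta'=-\lambda\eta+O\big(|\xi|+t^\varepsilon|\eta|\big).$$

Let $m(t)=\sup_{(0,t]}|\xi|$. Since $t^\lambda\eta\to0$, integrating $(t^\lambda\eta)'$ from $0$ gives

$$\sup_{(0,t]}|\eta|=O\Big(m(t)+t^\varepsilon\sup_{(0,t]}|\eta|\Big).$$

Thus $\eta=O(m)$ for small $t$, and

$$(t^{-\lambda}\xi)'=O\big(t^{\varepsilon-\lambda-1}m(t)\big).\tag{17}$$

If $m=O(t^k)$ and $k+\varepsilon<\lambda$, integrating (17) from a fixed positive point gives $m=O(t^{k+\varepsilon})$. Starting from $k=0$, we reach $k+\varepsilon>\lambda$ in finitely many steps. The right side of (17) is then integrable at $0$, so $\ell$ exists.

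Suppose $\ell=0$, and let $G(t)=\sup_{0<\tau\le t}\tau^{-\lambda}|\xi(\tau)|$. Then $m(t)\le t^\lambda G(t)$, and integrating (17) from $0$ gives $G(t)=O(t^\varepsilon G(t))$. So $\xi$ and $\eta$ vanish near $0$, and by analyticity the solutions coincide. This proves the claim and part (a). ∎

### 3.3 Proof of Theorem 2(b)

**The expansions.** We use the integral representations of Kummer's functions and their connection formula [11, 13.4.1, 13.4.4, 13.2.42]. Put $F={}_1F_1(\alpha+1;s+2;t)$ and $\beta=\Gamma(\alpha+1)\Gamma(\mu+1)/\Gamma(s+2)$. For $s\notin\mathbb Z$ these formulas give

$$\begin{aligned}
e^t\langle1\rangle&=\omega\beta t^\lambda F+\Gamma(\alpha+1)\,t^\lambda U(\alpha+1,s+2,t)\\
&=\Gamma(\lambda)\,{}_1F_1(-\mu;-s;t)+zF,
\end{aligned}$$

where

$$z=\beta(\omega-\omega_0)t^\lambda,\qquad \omega_0=\frac{\sin\pi\mu}{\sin\pi s}.$$

Replacing $\mu$ by $\mu+k$ gives $\langle x^k\rangle$ and leaves $\omega_0$ unchanged. Hence the moments, and with them $h$, $\theta_n$ and (16), are holomorphic functions of $(t,z)$ near $(0,0)$. They depend on $\omega$ only through $z$.

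At $z=0$ they are power series in $t$, namely the quantities belonging to $\omega=\omega_0$. If $\alpha\mu=0$, this is a classical case and $\theta_n=-\mu t/s$ exactly. Otherwise, comparing coefficients in (15) gives

$$Z_n\big|_{z=0}=\frac n\lambda+O(t),\qquad \theta_n\big|_{z=0}=-\frac\mu s\,t+\frac{\alpha\mu(2n+s+1)}{s^2(s^2-1)}\,t^2+\cdots .$$

At $t=0$ the moments are those of $x^se^{-x}dx$ plus a mass $z$ at the origin. Since $\langle P\,\partial_zP\rangle=0$, we have $\partial_zh=P(0)^2$ there. By (6) and (10), $\theta_n+t=-th'/h$. With (13), this gives

$$\theta_n-\theta_n\big|_{z=0}=-\lambda z\,\frac{\Gamma(n+\lambda)}{n!\,\Gamma(\lambda)^2}\big(1+O(t^\delta)\big)=C_nt^\lambda\big(1+O(t^\delta)\big).$$

This proves the first line of (3). The second follows from (14). Indeed, $Z_n\theta_n(\theta_n+t)$ vanishes to second order at $(t,z)=(0,0)$, so it differs from its value at $z=0$ by $O(|z|t^\delta)$.

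**Uniqueness.** Let $(\theta,\kappa)$ be any solution of the form (3). Since $\lambda\ne1$,

$$|\theta|\asymp|\mu|t+|C_n|t^\lambda,\qquad |\theta+t|\asymp|\alpha|t+|C_n|t^\lambda .$$

As $\alpha$ and $\mu$ are not both zero, (3) then gives

$$\kappa-\frac{\mu t}2+n\theta=O\big(|\alpha\mu|t^2+|C_n|t^{\lambda+\delta}\big)=O\big(|\theta(\theta+t)|\big).$$

So the solution is admissible, and the claim gives $\theta-\theta_n=(\ell+o(1))t^\lambda$. By (3), this difference is also a power series plus $o(t^\lambda)$. Since $\lambda\notin\mathbb Z$, we must have $\ell=0$. Hence $(\theta,\kappa)=(\theta_n,\kappa_n)$. ∎
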